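\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Reducing $G$-torsors by averaging]
{Reducing $G$-torsors to a finite subgroup by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{11E72, 14L15, 20G15}

\keywords{Linear algebraic group, torsor, reduction of structure,
maximal torus, transfer, Hilbert's Theorem 90}

\begin{abstract}
A theorem of Chernousov, Gille and Reichstein says that, for a large
class of linear algebraic groups $G$, all $G$-torsors over fields are
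induced from one finite subgroup $S$ of $G$. We give a short proof.
After the usual passage to the normalizer $N$ of a maximal torus $T$,
an averaging formula defines a morphism from any $N$-torsor to $T$.
For the trivial torsor, the fiber over $1$ is the group $S$. For an
arbitrary torsor, it is the required $S$-torsor. The argument uses
neither second cohomology nor the classification of reductive groups,
and it produces a smaller group $S$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a short proof of the following theorem. The argument
occupies Sections~\ref{sect.prel} and~\ref{sect.proof}.

\begin{thm} \label{thm.main}
Suppose that $k$ is a field, that $G$ is a smooth affine algebraic
$k$-group, and that

\smallskip
(i) $\Char(k) = 0$, or

\smallskip
(ii) the identity component $G^0$ is reductive.

\smallskip
\noindent
Then $G$ contains a finite $k$-subgroup $S$ with the following
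property: for all fields $K \supset k$, every class in $H^1(K, G)$
comes from $H^1(K, S)$.
\end{thm}

This contains the main theorem of Chernousov, Gille and
Reichstein~\cite[Theorem 1.1]{cgr}. Their cases (a) and (b) are case
(i) with $k$ algebraically closed and with $G$ connected, respectively.
Their case (c) is case (ii) with $G$ connected.

Subgroups are subgroup schemes, and $H^1(K, S)$ is the set of
isomorphism classes of fppf $S$-torsors over $K$, as in~\cite{cgr2}.
For smooth groups, and so for all groups in characteristic zero, this
is Galois cohomology. In characteristic $p$ one has to allow non-smooth
$S$; we discuss this, and the formulation in terms of cocycles, in
Section~\ref{sect.example}.

Like the original proof, ours begins by replacing $G$ with the
normalizer $N$ of a maximal torus $T$ in a Levi subgroup. This step is
routine. The substance of the theorem is the case of an extension
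\[ 1 \lra T \lra N \lra W \lra 1 \]
of a finite \'etale group $W$ by a torus. In~\cite{cgr}, and in the
later treatments \cite[Sections 3, 4, 6]{cgr2} and
\cite[Section 3]{gp}, this case takes three steps. First one finds a
finite subgroup of $N$ mapping onto $W$. Next one enlarges it so as to
kill an obstruction, in a twisted $H^2$, to lifting $W$-torsors. Finally
one corrects the lift by twisting, one fiber of
$H^1(K, N) \to H^1(K, W)$ at a time. Over a general field, \cite{cgr}
also passes in turn through quasi-split adjoint, adjoint and reductive
groups. That passage can be avoided by proving a separate existence
theorem for the first step; see Borel and Serre~\cite[Lemme 5.11]{bs},
Brion~\cite{brion} and Lucchini Arteche~\cite[Propositions 1 and 2]{la}.
The last paper extends the theorem in this way to disconnected groups
over non-closed fields, under hypotheses on the characteristic.

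We replace all three steps by one formula. Suppose for the moment that
$T$ is split and $W$ is constant, and let $P$ be an $N$-torsor. By
Hilbert's Theorem~90, the maps $N \to W$ and $P \to P/T$ have sections
$a$ and $b$. The equation
\[ \prod_{w \in W} a(w) \cdot b(\overline{p} w)^{-1} p \; = \; 1 \]
then cuts out a finite subscheme of $P$. For $P = N$ and $b = a$ this
subscheme is the group $S$, and in general it is an $S$-torsor inducing
$P$.

For $P = N$, the product is a classical transfer. It comes from
Wielandt's proof of the abelian case of the Schur--Zassenhaus theorem,
where a complement is obtained as the kernel of a crossed homomorphism;
see \cite[Section 3.3]{ks} and \cite[Section 3B]{isaacs}. The use of
Hilbert's Theorem~90 on the cover $P/T$ goes back to the
restriction--corestriction argument in \cite{cgr, cgr2}. What appears
to be new is the evaluation of the transfer on the torsor itself.

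The proof also improves the size of $S$. Write $n = |W|$, and write
$T[m]$ for the kernel of $t \mapsto t^m$. If $T$ is split and $W$ is
constant, our group is an extension of $W$ by $T[n]$. A group of this
size was asserted in the journal version of~\cite{cgr}, for $k$
algebraically closed of characteristic zero. Florence found a gap in
that argument, and the repaired proof requires $T[n^2]$; see the remark
at the end of \cite[Section 4]{cgr2}. For split reductive groups, Gille
and Parimala~\cite[Theorem 3.2]{gp} obtain $T[2n]$.

\section{Preliminary reductions}
\label{sect.prel}

The two lemmas of this section are well known, and both are used
in~\cite[Section 2]{cgr}; see also \cite[III.2.2]{serre}. We include
their proofs, which rest on the following textbook facts.

\smallskip
(1) In characteristic zero, a linear algebraic $k$-group is a
semidirect product $U \rtimes L$ of $k$-subgroups, with $U$ connected
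unipotent and $L^0$ reductive; see \cite{mostow},
\cite[Proposition 5.4.1]{conrad}. A connected unipotent group over a
field of characteristic zero has trivial $H^1$; see
\cite[III.2.1, Proposition 6]{serre}.

\smallskip
(2) A connected reductive group over a field has a maximal torus
defined over that field. If the field is separably closed, any two such
tori are conjugate by a rational point. See
\cite[18.2, 8.11, 20.9]{borel}.

\smallskip
(3) If $G$ is smooth, $G^0$ is reductive and $T$ is a maximal torus,
then $N_G(T)$ is smooth with identity component $T$; see
\cite[Proposition 2.1.2]{conrad} and \cite[8.10, 13.17]{borel}.

\smallskip
Let $K \supset k$ be a field with separable closure $K_s$, and let
$z = (z_\sigma)$ be a cocycle of $\Gal(K_s/K)$ with values in $G(K_s)$.

\begin{lem} \label{lem.levi}
If $\Char(k) = 0$ and $G = U \rtimes L$ is as in (1), then $z$ is
cohomologous to a cocycle with values in $L$.
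\end{lem}

\begin{proof}
Write $z_\sigma = u_\sigma c_\sigma$ with $u_\sigma \in U(K_s)$ and
$c_\sigma \in L(K_s)$. Then $c$ is a cocycle in $L$, and $u$ is a
cocycle in the twisted unipotent group ${}_cU$. By (1),
$u_\sigma = v^{-1} c_\sigma \sigma(v) c_\sigma^{-1}$ for some
$v \in U(K_s)$. Thus $z_\sigma = v^{-1} c_\sigma \sigma(v)$.
\end{proof}

\begin{lem} \label{lem.normalizer}
If $G^0$ is reductive and $T$ is a maximal torus defined over $k$, then
$z$ is cohomologous to a cocycle with values in $N_G(T)$.
\end{lem}

\begin{proof}
By (2), the twisted group ${}_zG^0$ has a maximal torus defined over
$K$, and over $K_s$ this torus is $gTg^{-1}$ for some $g \in G^0(K_s)$.
It is stable under the twisted Galois action, so
$z_\sigma \sigma(g) \, T \, \sigma(g)^{-1} z_\sigma^{-1} = gTg^{-1}$.
Hence $g^{-1} z_\sigma \sigma(g)$ normalizes $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}
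\label{sect.proof}

By Lemma~\ref{lem.levi}, it is enough to treat case (ii). By (2), (3)
and Lemma~\ref{lem.normalizer}, we may then replace $G$ by a group $N$
which is an extension of a finite \'etale $k$-group $W$ by a $k$-torus
$T$. Nothing else about $N$ will be used.

Let $n$ be the order of $W$. Fix a finite Galois extension $l/k$ over
which $T$ is split and $W$ is constant, and put $m = n[l:k]$. For any
$k$-scheme $X$ we write $X_l = X \times_k \Spec(l)$.

Let $P$ be a right $N$-torsor over a field $K \supset k$. We compute
with points having values in an arbitrary algebra over the base. A bar
denotes the image of a point under $P \to P/T$ or $N \to W$. For points
$p, q$ of $P$, we write $q^{-1}p$ for the unique point $x$ of $N$ such
that $qx = p$. Note that $q^{-1}(pg) = (q^{-1}p)g$ for $g \in N$.

\begin{lem} \label{lem.key}
To every $N$-torsor $P$ over a field $K \supset k$, including the
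trivial torsor $N$ over $k$, one can attach a morphism
$f_P \colon P \to T$ of $k$-schemes so that
\begin{align}
f_P(pg) &= f_N(g) \cdot g^{-1} f_P(p) \, g
&& (p \in P, \ g \in N), \label{e.cocycle} \\
f_N(t) &= t^m && (t \in T). \label{e.power}
\end{align}
\end{lem}

\begin{proof}
The $W$-torsor $P/T$ is finite \'etale over $K$, so $(P/T)_l$ is the
spectrum of a finite product of fields containing $l$. The map
$P_l \to (P/T)_l$ is a torsor under a split torus. By Hilbert's
Theorem~90 it has a section $b$. For the trivial torsor $N$ over $k$,
fix such a section once and for all and call it $a \colon W_l \to N_l$.
Define $\varphi_P \colon P_l \to T_l$ by
\[ \varphi_P(p) = \prod_{w \in W(l)}
   a(w) \cdot b(\overline{p} w)^{-1} p \, . \]
The factor indexed by $w$ has image $w w^{-1} = 1$ in $W$. So all
factors lie in $T$, and their order is irrelevant. In particular,
\[ \varphi_N(g) = \prod_{w \in W(l)} a(w) \, a(\overline{g} w)^{-1} g \, ,
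\qquad \text{and} \qquad \varphi_N(t) = t^n \ \text{ for } t \in T . \]
The factor of $\varphi_P(pg)$ indexed by $w$ can be written as
\[ a(w) \cdot b(\overline{p} \, \overline{g} w)^{-1} pg
 = \bigl[ a(w) \, a(\overline{g} w)^{-1} g \bigr] \cdot
   g^{-1} \bigl[ a(\overline{g} w) \cdot
   b(\overline{p} \, \overline{g} w)^{-1} p \bigr] g \, , \]
with both brackets in $T$. On each component of $N_l$ the point
$\overline{g}$ is a fixed element of $W(l)$, and
$w \mapsto \overline{g} w$ permutes $W(l)$. Multiplying over all $w$
therefore gives
\[ \varphi_P(pg) = \varphi_N(g) \cdot g^{-1} \varphi_P(p) \, g \, . \]

It remains to descend to $k$. Set
$f_P = \prod_{\gamma \in \Gal(l/k)} {}^\gamma \varphi_P$. This morphism
$P_l \to T_l$ is Galois invariant, so it comes from a morphism
$P \to T$. The actions of $N$ on $P$ and on $T$ are defined over $k$.
Hence each pair $({}^\gamma \varphi_P, {}^\gamma \varphi_N)$ satisfies
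the two identities just proved for $(\varphi_P, \varphi_N)$. Their
products over $\gamma$ are \eqref{e.cocycle} and~\eqref{e.power}.
\end{proof}

Let $S = f_N^{-1}(1) \subset N$ be the scheme-theoretic fiber. It is
defined over $k$ and depends on neither $K$ nor $P$. The next
proposition finishes the proof of Theorem~\ref{thm.main}.

\begin{prop} \label{prop.main}
(a) $S$ is a finite $k$-subgroup of $N$, and is an extension of $W$ by
$T[m]$.

\smallskip
(b) For every $N$-torsor $P$ over a field $K \supset k$, the fiber
$Q = f_P^{-1}(1)$ is an $S$-torsor over $K$ which induces $P$.
\end{prop}

\begin{proof}
For points $q \in Q$ and $g \in N$, formula~\eqref{e.cocycle} reads
$f_P(qg) = f_N(g)$. Thus
\begin{equation} \label{e.iff}
qg \in Q \quad \Longleftrightarrow \quad g \in S .
\end{equation}
For $t \in T$, formulas \eqref{e.cocycle} and~\eqref{e.power} give
$f_P(pt) = t^m f_P(p)$. Over an algebraic closure $\overline{K}$ the
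group $T(\overline{K})$ is divisible, so
\begin{equation} \label{e.meets}
\text{$Q(\overline{K})$ meets every $T(\overline{K})$-orbit in
$P(\overline{K})$.}
\end{equation}

(a) Take $P = N$, so that $Q = S$. We have $1 \in S$
by~\eqref{e.power}, and then \eqref{e.iff} shows that $S$ is closed
under products and inverses. The homomorphism $S \to W$ is onto
by~\eqref{e.meets}. By~\eqref{e.power}, its kernel is the finite group
$T[m]$.

(b) By~\eqref{e.iff}, $S$ acts on $Q$, and any two points of $Q$ differ
by a unique point of $S$. By~\eqref{e.meets}, $Q$ has a point over a
finite extension of $K$. So $Q$ is an $S$-torsor. The inclusion
$Q \subset P$ is $S$-equivariant, which means that
$H^1(K, S) \to H^1(K, N)$ sends $[Q]$ to $[P]$.
\end{proof}

\begin{remark} \label{rem.order}
The order of $S$ is $n \, m^{\dim T}$, and $S$ is \'etale when $m$ is
invertible in $k$. If $k$ is algebraically closed, or if $G$ is split
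reductive and $T$ is a split maximal torus, we may take $l = k$ and
$m = n$.
\end{remark}

\begin{remark} \label{rem.constant}
Let $G$ be split reductive, with $T$ split, and suppose that $k$
contains a root of unity of order $2n$. Then $S$ can be made constant;
compare the remark that closes \cite[Section 3]{cgr}. Indeed, by
Tits~\cite{tits}, $N(k)$ has a subgroup $\widetilde{W}$ which maps onto
$W$ and meets $T$ inside $T[2]$. Take $l = k$ and choose $a$ with
values in $\widetilde{W}$, so that $f_N(a(w))^2 = 1$ for all $w$. If
$a(w)t \in S(\overline{k})$ with $t \in T(\overline{k})$, then
$t^n f_N(a(w)) = 1$. Hence $t^{2n} = 1$ and $t \in T(k)$. Thus all
geometric points of the \'etale group $S$ are rational.
\end{remark}

\section{An example}
\label{sect.example}

In characteristic $p$ the theorem fails, even for tori, if one insists
on cocycles with values in $S(K_s)$. Let $k = \mathbb{F}_p((x))$, let
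$l/k$ be the unramified extension of degree $p$, and let $G$ be the
torus of elements of $l$ of norm one. Then
\[ H^1(k, G) = k^{\times} / \operatorname{Norm}_{l/k}(l^{\times})
   \simeq \mathbb{Z}/p\mathbb{Z} . \]
The group $G(k_s)$ has no $p$-torsion, so $S(k_s)$ has order prime to
$p$ for every finite subgroup $S \subset G$. Consequently the map
$H^1(\Gal(k_s/k), S(k_s)) \to H^1(k, G)$ is zero. In particular, no
smooth $S$ has the property in Theorem~\ref{thm.main}. Our construction
gives $n = 1$, $m = p$ and the infinitesimal group $S = G[p]$. For a
related result over algebraically closed base fields, see Reichstein
and Vistoli~\cite[Section 6]{rv}.

\begin{remark}
The formulation by cocycles with values in $S(\overline{K})$ and
$G(\overline{K})$, where $\overline{K}$ is an algebraic closure, does
hold in all characteristics. To see this, apply Theorem~\ref{thm.main}
over the perfect closure $K'$ of $K$. A $G$-torsor over $K'$ contains
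an $S$-torsor $Q$, and for any $q \in Q(\overline{K})$ its class is
represented by the cocycle
$\sigma \mapsto q^{-1} \sigma(q) \in S(\overline{K})$ of
$\Gal(\overline{K}/K') = \operatorname{Aut}(\overline{K}/K)$.
\end{remark}

\end{document}
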